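# Pseudoconvexity and the Levi problem for the Dirac operator in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the Levi condition that governs exactness of the $k$-Dirac complex on a smoothly bounded domain. In every dimension and for any number of variables, the complex is exact on strictly pseudoconvex domains. In even dimensions these are precisely the domains on which it is exact and remains so under small perturbations, and they are domains of monogenicity. For the Cauchy–Fueter complexes we compute the cohomological dimension of every smoothly bounded domain. We also show that the Levi problem itself has a negative answer: a smoothly bounded domain can be locally, but not globally, a domain of monogenicity.

## 1. Introduction

Let $n\ge3$ and $X=(\mathbb R^n)^k$. Let $\mathbb S$ be the spin representation of $\mathrm{Spin}(n)$, or a half-spin representation if $n$ is even. An $\mathbb S$-valued function is *monogenic* if
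$$\sum_{a=1}^n e_a\cdot\frac{\partial f}{\partial x_{ia}}=0\qquad(i=1,\dots,k).$$
The *$k$-Dirac complex* consists of this operator and its successive compatibility operators. Its cohomology $H^q(\Omega)$, with smooth coefficients, is that of the sheaf of monogenic functions. We call it *exact on* $\Omega$ if $H^q(\Omega)=0$ for all $q\ge1$. The case $n=4$ is the Cauchy–Fueter system on $\mathbb H^k$.

Salač [S1, S2] constructed this resolution for even $n\ge2k$. As a motivation, [S1] poses the problem of characterizing *domains of monogenicity*: those for which there is no larger domain to which all monogenic functions extend. Wang [W3] singles out the companion problem of characterizing the domains on which the Cauchy–Fueter complexes are exact.

### Previous results

Exactness on convex sets follows from the Ehrenpreis–Malgrange–Palamodov theorem; see [CSSS]. Solvability with compact support and Hartogs–Bochner extension are proved in [W1, MPT, W3, SW]. For the higher-spin complexes in one quaternionic variable, there are a Hodge theory [CMW], a vanishing theorem [W2], and a topological criterion for the 2-Cauchy–Fueter equation [LZ]. Envelopes of regularity for general systems are studied in [AN]. In several variables I know of no earlier Levi-type criterion for exactness.

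It was announced in [S3] that every domain in $\mathbb H^k$ with a quaternionic plurisubharmonic exhaustion is a domain of monogenicity. Theorem C shows that this is false.

### Results

Throughout, $\Omega=\{\rho<0\}$ is a bounded domain, $\rho$ is smooth, and $d\rho\ne0$ on $\partial\Omega=\{\rho=0\}$. We write $\rho''$ for the complex bilinear extension of the real Hessian.

Let $Y$ be the variety of maximal isotropic subspaces $R\subset\mathbb C^n$ that annihilate a nonzero element of $\mathbb S$. Take $x\in\partial\Omega$, $R\in Y$ and $\zeta\in R^k$ with $\operatorname{Re}\zeta=\nabla\rho(x)$. The associated *Levi form* is the Hermitian form $\rho''(w,\bar w)$ on
$$\mathcal T(R,\zeta)=\Big\{w\in(R^\perp)^k:\ \sum_i\zeta_i\wedge w_i=0,\quad(\operatorname{Re}\zeta)\cdot w=0\Big\}.\tag{1}$$
We call $\Omega$ *pseudoconvex* at $x$ if all these forms are positive semidefinite, and *strictly pseudoconvex* if they are all positive definite.

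For even $n$, $R$ is the $(0,1)$-space of an orthogonal complex structure $J$, and our form is the classical Levi form of $J$ restricted to a subspace. In that case $\Omega$ is strictly pseudoconvex whenever the sum of any two principal curvatures is positive.

Let $\Sigma\subset\partial\Omega$ be the set where the $n\times k$ matrix $\nabla\rho$ does not have maximal rank.

**Theorem A.** Let $n\ge3$ and $k\ge1$.

(a) Suppose $\Omega$ is pseudoconvex, and strictly so at the points of $\Sigma$. Then the $k$-Dirac complex is exact on $\Omega$. If also $n$ is even or $n>k$, some monogenic function on $\Omega$ is unbounded near every boundary point.

For (b) and (c), assume that $n$ is even or $n<2k$.

(b) If the complex is exact on $\Omega$, then $\Omega$ is pseudoconvex at every point of $\partial\Omega\setminus\Sigma$.

(c) $\Omega$ is strictly pseudoconvex if and only if the complex is exact on $\Omega$ and on all smooth domains sufficiently $C^2$-close to it.

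For $n=4$ there is no exceptional set, and we obtain a complete answer. It covers all the $\ell$-Cauchy–Fueter complexes [B, W1], which begin with $\mathrm{Sym}^\ell\mathbb C^2$-valued functions. The monogenic case is $\ell=1$. Here the Levi forms are the $J$-Hermitian forms
$$v\longmapsto\rho''(v,v)+\rho''(Jv,Jv)$$
on the largest quaternionic subspace of $T_x\partial\Omega$, where $J$ runs over the unit imaginary quaternions. Let $\nu(\Omega)$ be the largest number of negative eigenvalues of any of these forms. Put
$$\operatorname{cd}\Omega=\max\{q:H^q(\Omega)\ne0\},\qquad b(\Omega)=\max\{j:H^j(\Omega;\mathbb C)\ne0\}.$$

**Theorem B.** For the $\ell$-Cauchy–Fueter complex on $\Omega\subset\mathbb H^k$,
$$\operatorname{cd}\Omega=\begin{cases}\nu(\Omega),&0\le\ell<2k,\\ \max\{\nu(\Omega),\,b(\Omega)-2k\},&\ell\ge2k.\end{cases}$$
For $\ell<2k$, the complex is exact if and only if $\Omega$ is pseudoconvex, and then some solution is unbounded near every boundary point. For $\ell\ge2k$, it is exact if and only if $\Omega$ is pseudoconvex and $H^{2k+1}(\Omega;\mathbb C)=0$.

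In contrast, no local boundary condition characterizes domains of monogenicity.

**Theorem C.** Let $n\ge4$ be even and $k\ge2$. There is a smoothly bounded domain $\Omega=\{\rho<0\}$ with the following properties.

(a) Near each point, $\rho$ is strictly plurisubharmonic for some $J\in Y$. Near each boundary point, $\Omega$ coincides with a smoothly bounded domain of monogenicity.

(b) All monogenic functions on $\Omega$ extend to one strictly larger domain.

For $n=4$, the function $-\log(-\rho)$ is a strictly quaternionic plurisubharmonic exhaustion of this domain, because quaternionic lines are complex for every $J$.

For $n\ne4$ we do not decide what happens when strict pseudoconvexity fails on $\Sigma$. We also do not prove Theorem A(b),(c) for odd $n>2k$.

### Method

On the twistor space, the Levi condition gives finite-dimensional cohomology, as in Andreotti–Grauert theory. The usual passage from finiteness to vanishing multiplies by holomorphic functions, which is not possible here. We instead use differentiation, to show that a finite-dimensional top cohomology group must come from the topology of $\Omega$. Morse theory then excludes it. To treat degenerate Levi forms, we shrink $\Omega$ using the symmetry group and prove that this cannot increase the cohomological dimension.

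## 2. A general theorem

Let $X$ be a real vector space of dimension $N$. Let $A=\mathrm{Sym}\,X_{\mathbb C}$ be the ring of constant coefficient operators, and $\mathfrak m$ its homogeneous maximal ideal. A *twistor system* consists of the following data.

* A compact connected complex manifold $Y$ of dimension $d$, and a proper holomorphic subbundle $W\subset Y\times X_{\mathbb C}$ with $W_y+\overline{W_y}=X_{\mathbb C}$. Its annihilator is denoted $K\subset Y\times X_{\mathbb C}^*$.
* A nonzero globally generated holomorphic vector bundle $L$ such that $\mathrm{Sym}\,K^*\otimes L$ has no higher cohomology, and the graded $A$-module $M=H^0(Y,\mathrm{Sym}\,K^*\otimes L)$ is generated in degree zero.
* A Lie group $G_0$ acting linearly on $X$ and holomorphically on $Y$ and $L$, preserving $W$.

Let $F_\bullet\to M$ be the minimal free resolution, and $\pi$ its length. The complex
$$C^\bullet(\Omega)=\operatorname{Hom}_A(F_\bullet,C^\infty(\Omega))$$
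is exact in positive degrees on convex open sets. It therefore resolves its sheaf $\mathcal M$ of solutions, which are $M_0^*$-valued functions. Define $H^q(\Omega)$ and $\operatorname{cd}\Omega$ using this complex.

For $(y,\zeta)\in K$, let $\mathcal N(y,\zeta)\subset W_y$ be the annihilator of the image of the differential of the projection $K\to X_{\mathbb C}^*$. Put
$$c=\min\dim\mathcal N(y,\zeta),\qquad\mathcal T(y,\zeta)=\mathcal N(y,\zeta)\cap\ker(\operatorname{Re}\zeta).$$
The *Levi forms* at $x\in\partial\Omega$ are the forms $\rho''(w,\bar w)$ on $\mathcal T(y,\zeta)$, where $\operatorname{Re}\zeta=d\rho(x)$. Such a form is *regular* if $\dim\mathcal T=\operatorname{rk}W-1-d$. Let $\Sigma$ be the set of boundary points at which the $G_0$-orbit of $d\rho$ is not open in $X^*$.

We say that $\Omega$ satisfies $(P_\nu)$ if every Levi form has at most $\nu$ negative eigenvalues, and every Levi form on $\Sigma$ has at most $\nu$ nonpositive eigenvalues.

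**Theorem 1.** For any twistor system, with $b=b(\Omega)$:

(i) $\operatorname{cd}\Omega\ge\pi+b-N$.

(ii) Under $(P_\nu)$, we have $\operatorname{cd}\Omega\le\max\{\nu,\pi+b-N\}$ and $b\le N-c+\nu$. In particular, $\operatorname{cd}\Omega\le\nu$ if $\pi\le c$.

(iii) Suppose a regular Levi form at $x$ has $\nu$ negative eigenvalues. If it is nondegenerate, or if $x\notin\Sigma$, then $\operatorname{cd}\Omega\ge\nu$.

(iv) Suppose $(P_0)$ holds, $\pi\le c$, and every real covector equals $\operatorname{Re}\zeta$ for some $(y,\zeta)\in K$. Then some $F\in\mathcal M(\Omega)$ is unbounded near every boundary point.

Sections 3–6 prove this theorem.

## 3. The twistor space

On $X\times Y$ consider the involutive bundle $\mathcal V=W\oplus T^{0,1}Y$. It is elliptic, meaning that $\mathcal V+\overline{\mathcal V}$ is the whole complexified tangent bundle.

Call a chart $(z,t)$, with $z$ complex and $t$ real, *adapted* if $\mathcal V$ is spanned by the $\partial_{\bar z}$ and $\partial_t$. Such a chart exists near each $(x_0,y_0)$. For $z$, take holomorphic coordinates on $Y$ together with the functions $\zeta^a(y)\cdot(x-x_0)$, where the $\zeta^a$ form a holomorphic frame of $K$. For $t$, take suitable real linear functions of $x-x_0$.

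Put $E=L^*\otimes\omega_Y$ and $\mathcal A^q(\Omega)=C^\infty(\Omega\times Y,\Lambda^q\mathcal V^*\otimes E)$. These spaces form an elliptic complex. In an adapted chart and a holomorphic frame of $E$, its differential is $D=\bar\partial_z+d_t$.

The next lemma combines the Penrose transform with the Kempf–Lascoux–Weyman formula [We].

**Lemma 2.** We have $H^{d+q}(\mathcal A^\bullet(\Omega))\cong H^q(\Omega)$, and for $q=0$ the isomorphism is integration over $Y$. Also,
$$\operatorname{Tor}^A_i(M,\mathbb C)\cong\bigoplus_jH^j(Y,\Lambda^{i+j}W\otimes L),\tag{2}$$
with the $j$th summand in degree $i+j$. Formula (2) does not require generation in degree zero.

*Proof.* Place $A\otimes C^\infty(Y,\Lambda^{0,j}\otimes\Lambda^iW\otimes L)$ in degree $j-i$, with the Koszul and Dolbeault differentials. This is a bounded complex $\mathcal G$ of free $A$-modules. The Koszul complex resolves $\mathrm{Sym}\,K^*\otimes L$, so $\mathcal G$ is quasi-isomorphic to $M$. Reduction modulo $\mathfrak m$ gives (2).

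Integration over $Y$ defines, with the usual signs, a chain map $\mathcal A^{d+\bullet}(\Omega)\to\operatorname{Hom}_A(\mathcal G,C^\infty(\Omega))$. Filter both sides by $i$. By Hodge theory on $Y$, the induced maps on $\bar\partial_Y$-cohomology are
$$C^\infty(\Omega)\otimes H^{d-j}(Y,\Lambda^iW^*\otimes E)\longrightarrow C^\infty(\Omega)\otimes H^j(Y,\Lambda^iW\otimes L)^*.$$
They are isomorphisms by Serre duality. ∎

A point is *characteristic* for a real function $\phi$ if $d\phi=d\operatorname{Re}h$ there, for some holomorphic function $h(z)$. At such a point define
$$\mathcal L_\phi(v)=(\phi-\operatorname{Re}h)''(v,\bar v),\qquad v\in\mathcal V.$$
The Hessian at a critical point is intrinsic. Moreover $\mathcal L_\phi(v)=\phi''(v,\bar v)$ in every adapted chart. The characteristic points of $\rho$ are the $(x,y)$ with $d\rho(x)=\operatorname{Re}\zeta$ for some $\zeta\in K_y$, and this $\zeta$ is unique.

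**Lemma 3.** Put $s=\operatorname{rk}W-1-\dim\mathcal T(y,\zeta)$. On $\mathcal V\cap\ker d\rho$, the form $\mathcal L_\rho$ is equivalent to the orthogonal sum of the Levi form, a form of signature $(s,s)$, and the zero form of dimension $d-s$.

*Proof.* Extend $\zeta$ to a local holomorphic section of $K$, and take $h=\zeta(y)\cdot(x-x_0)$. For $w\in W_y$ and $\eta\in T_y^{1,0}Y$ we get
$$\mathcal L_\rho(w,\bar\eta)=\rho''(w,\bar w)-\operatorname{Re}(\partial_\eta\zeta\cdot w).\tag{3}$$
The kernel of the mixed pairing in $W_y\cap\ker d\rho$ is $\mathcal T$, so that pairing has rank $s$. Complements to its two kernels span a nondegenerate subspace of signature $(s,s)$. On the orthogonal complement, the form is the Levi form plus a zero form. ∎

Thus $\mathcal L_\rho$ has exactly $d$ more nonpositive eigenvalues on $\mathcal V\cap\ker d\rho$ than the Levi form has. By (3) and compactness of $Y$, the condition that *all Levi forms at $x$ have at most $\nu$ nonpositive eigenvalues* is open in the 2-jet of $\rho$.

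## 4. Finiteness and vanishing

The first result adapts the finiteness theorem of [AG] to our elliptic structure, by Hörmander's method [Hö]. See [JY] for related results on involutive structures.

**Proposition 4.** Suppose that for all small $s>0$, every Levi form of $\{\rho<-s\}$ has at most $\nu$ nonpositive eigenvalues. Then $H^q(\Omega)$ is finite-dimensional for $q>\nu$.

*Proof.* Put $q_0=d+\nu$. We work with $\mathcal A^q(\Omega)$, where $q_0<q\le\operatorname{rk}\mathcal V$.

Compose $\rho$ with a sufficiently convex increasing function on $(-\infty,0)$. By Lemma 3, this gives an exhaustion $\phi$ of $\Omega\times Y$ such that, at characteristic points outside a compact set, $\mathcal L_\phi$ has at most $q_0$ nonpositive eigenvalues on $\mathcal V$.

*The metric.* At these points, let $\lambda_0>0$ be the $(q_0+1)$st smallest eigenvalue in a background metric. Multiply the metric on each $\lambda$-eigenspace by $\max(\lambda,\lambda_0,-q\lambda)$. The new eigenvalues are at least $-1/q$, and all but at most $q_0$ of them equal $1$. Hence any $q$ of them have positive sum. Extend this continuous metric and smooth it, preserving that property. Then rescale it conformally so that $|D\phi|\le1$.

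*The charts.* At a noncharacteristic point $p$, some derivative $\partial_{t_1}\phi$ is nonzero. In a chart centered at $p$, replace $t_1$ by $\phi-\phi(p)-|z|^2-|t|^2$. The new chart is adapted, and in it $\phi''(p)$ is positive definite. Therefore the complement of a compact set is covered by adapted charts in which any $q$ eigenvalues of $\phi''|_{\mathcal V}$ have positive sum.

*The estimate.* Fix a volume form and a metric on $E$. Use the weight $e^{-\psi}$, where $\psi=\chi(\phi)$ with $\chi$ convex and increasing. In an adapted chart, let $V_j$ be an orthonormal frame of $\mathcal V$, with dual frame $V^j$. Put $\delta_j=\bar V_j-\bar V_j\psi$ and $u_j=V_j\lrcorner u$.

Up to terms of order zero independent of $\psi$, the adjoint of $V_j$ is $-\delta_j$, and $D$, $D^*$ are given by $D_0u=\sum V^j\wedge V_ju$ and $D_0'u=-\sum\delta_ju_j$. For $u$ supported in a fixed compact subset of the chart, integration by parts gives
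$$\|D_0u\|^2+\|D_0'u\|^2=\sum_j\|V_ju\|^2+\sum_{j,l}([\delta_l,V_j]u_l,u_j)+O\Big(\|u\|^2+\|u\|\sum_j\|V_ju\|\Big).$$
Since $\mathcal V$ is constant in the chart, $[\delta_l,V_j]$ equals $\psi''(V_j,\bar V_l)$ plus a combination of the $V_i$ and $\delta_i$ with coefficients independent of $\psi$. After another integration by parts, that combination contributes an error of the displayed type. All implied constants are independent of $\psi$.

Now use $\psi''\ge\chi'(\phi)\phi''$, absorb the errors, and patch with a locally finite partition $\sum\theta_\alpha^2=1$. For all compactly supported $u$ of degree $q$ we obtain
$$\int(\gamma\,\chi'(\phi)-\Gamma)\,|u|^2e^{-\psi}\le\|Du\|^2+\|D^*u\|^2.$$
Here $\gamma$ and $\Gamma$ are continuous and independent of $\chi$, and $\gamma>0$ outside a compact set. So whenever $\chi'$ grows fast enough,
$$\|u\|^2\le\|Du\|^2+\|D^*u\|^2+C_\chi\int_Z|u|^2$$
for a compact set $Z$. Since $|D\phi|\le1$, cutoffs and Friedrichs' lemma extend this inequality to $\operatorname{Dom}D\cap\operatorname{Dom}D^*$.

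*Conclusion.* By interior ellipticity, Rellich's lemma and the last inequality, a bounded sequence with $Du\to0$ and $D^*u\to0$ has a convergent subsequence. Hence the weighted $L^2$ cohomology in degree $q$ is finite-dimensional [Hö, §1.1].

Any countable family of smooth closed forms is square integrable for one such $\chi$. A nontrivial finite linear combination of them is therefore $D$-exact, and its minimal primitive is smooth by ellipticity. So $H^q(\mathcal A^\bullet(\Omega))$ contains no infinite independent family. Apply Lemma 2. ∎

**Lemma 5.** We have $\operatorname{cd}\Omega\ge\pi+b-N$, with equality if $H^{\operatorname{cd}\Omega}(\Omega)$ is finite-dimensional.

*Proof.* Consider the double complex $C^\bullet(\Omega)\otimes\Lambda^\bullet X^*$, whose second differential is the de Rham differential.

Taking de Rham cohomology first gives $(F_i/\mathfrak mF_i)^*\otimes H^j(\Omega;\mathbb C)$. The next differential is zero, because $F_\bullet$ is minimal and constant vector fields act trivially on de Rham cohomology. The corner term $(i,j)=(\pi,b)$ therefore survives. So the highest degree of nonzero total cohomology is exactly $\pi+b$.

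In the other order we get the Koszul cohomology of the partial derivatives acting on $H^q(\Omega)$. This vanishes in total degrees above $\operatorname{cd}\Omega+N$, which proves the inequality. In that degree the total cohomology is $H/\mathfrak mH$, where $H=H^{\operatorname{cd}\Omega}(\Omega)$.

The Euler operator, defined on homogeneous $v\in F_\bullet$ by
$$(\mathcal Eu)(v)=(x\cdot\partial_x+\deg v)\,u(v),$$
is an endomorphism of $C^\bullet(\Omega)$. It satisfies $[\mathcal E,\partial_j]=-\partial_j$. If $H$ is finite-dimensional, the commuting operators $\partial_j$ are therefore nilpotent on $H$. Hence $H/\mathfrak mH\ne0$. ∎

**Lemma 6.** If every Levi form has at most $\nu$ nonpositive eigenvalues, then $b\le N-c+\nu$.

*Proof.* We follow the idea of Andreotti and Frankel [AF]. Fix $(y,\zeta)\in K$ with $\zeta\ne0$, and put $\xi=\operatorname{Re}\zeta\neq0$. Consider the exhaustions $u_t=-\xi\cdot x-t\log(-\rho)$, for $t>0$. At a critical point,
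$$d\rho=\frac{|\rho|}{t}\,\xi,\qquad u_t''=\frac t{|\rho|}\Big(\rho''+\frac{d\rho\otimes d\rho}{|\rho|}\Big).$$
As $t\to0$, the critical points approach the set of boundary points where $d\rho\in\mathbb R_{>0}\xi$. On that set, $\rho''$ has at least $c-1-\nu$ positive eigenvalues on $\ker d\rho$, because $\dim\mathcal T\ge c-1$.

For small $t$, then, $u_t''$ has at least $c-\nu$ positive eigenvalues at every critical point. A small compactly supported perturbation of $u_t$ is a Morse exhaustion with all indices at most $N-c+\nu$. ∎

## 5. Shrinking a domain by symmetries

The use of group translates in Levi problems is classical; see [Hi]. Let $G=G_0\ltimes X$. It acts affinely on $X$ and preserves the signatures of Levi forms. It acts on solutions by $(g^*F)(x)=g^{-1}F(gx)$.

Fix a Euclidean norm on its Lie algebra $\mathfrak g$. For small $\varepsilon>0$ put
$$B_\varepsilon=\{\exp(\varepsilon v):|v|\le1\},\qquad\rho_\varepsilon(x)=\max_{g\in B_\varepsilon}\rho(gx),\qquad\Omega_\varepsilon=\{\rho_\varepsilon<0\}.$$

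**Lemma 7.** For small $\varepsilon$ the following hold.

(a) The hypersurfaces $\partial\Omega_\varepsilon$ are level sets of one smooth defining function of $\Omega$.

(b) For each $x\in\partial\Omega$ there is $g\in B_\varepsilon$ such that $\rho_\varepsilon\circ g^{-1}$ has the same 1-jet as $\rho$ at $x$, and has Hessian $\rho''+S$ there, with $S\ge0$. The points $g^{-1}x$ cover $\partial\Omega_\varepsilon$. As $\varepsilon\to0$, $S\to0$ uniformly. On any given compact subset of $\partial\Omega\setminus\Sigma$, $S$ is positive definite for all small $\varepsilon$.

(c) For $x\notin\Omega_\varepsilon$, the set $\{g\in B_\varepsilon:gx\notin\Omega\}$ is contractible.

*Proof.* It suffices to work near $\partial\Omega$. Define $\mu(x)\in\mathfrak g^*$ by $\mu(x)(v)=d\rho_x(v\cdot x)$. It is nonzero because $G$ contains the translations. Put $\Theta(v,x)=\rho(\exp(\varepsilon v)x)$. The quotient $(\Theta-\rho(x))/\varepsilon$ extends smoothly to $\varepsilon=0$, where it is the linear function $\mu(x)(v)$.

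A change of the variable $v$ that is $C^2$-close to the identity makes this quotient linear and keeps the unit ball convex. This proves (c).

Also, $\Theta$ has a unique maximum point $v_\varepsilon(x)$ on the ball, and it is a nondegenerate maximum on the unit sphere. It is smooth in $(\varepsilon,x)$, with $v_0=\mu/|\mu|$. So $\rho_\varepsilon$ is smooth in $(\varepsilon,x)$, and $\partial_\varepsilon\rho_\varepsilon=|\mu|>0$ at $\varepsilon=0$. This proves (a).

The map $x'\mapsto\exp(\varepsilon v_\varepsilon(x'))x'$ is $C^1$-close to the identity and takes $\partial\Omega_\varepsilon$ onto $\partial\Omega$. Differentiating the critical point equation on the sphere gives
$$d\rho_\varepsilon=\Theta_x,\qquad\rho_\varepsilon''=\Theta_{xx}-\Theta_{vv}(dv_\varepsilon,dv_\varepsilon).$$
The spherical Hessian $\Theta_{vv}$ is negative definite and $O(\varepsilon)$. To finish (b), it suffices to show that $v_0$ is an immersion at the points of $\partial\Omega\setminus\Sigma$.

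Suppose that $d\mu(u)=t\mu$ for some $u\in X$ and $t\in\mathbb R$. Write $\xi=d\rho$. Evaluating on translations gives $\partial_u\xi=t\xi$. Evaluating on $Z\in\mathfrak g_0$ then gives $\xi(Zu)=0$ for all $Z$. The orbit of $\xi$ is open, so $u=0$. ∎

**Lemma 8.** We have $\operatorname{cd}\Omega_\varepsilon\le\operatorname{cd}\Omega$. If $\operatorname{cd}\Omega=0$, every $f\in\mathcal M(\Omega_\varepsilon)$ has the form
$$f=\int_{B_\varepsilon}g^*F_g\,dg\tag{4}$$
for a smooth family $F_g\in\mathcal M(\Omega)$.

*Proof.* Write $B=B_\varepsilon$, $e=\dim G$ and $\nu=\operatorname{cd}\Omega$. Let $a:G\times X\to X$ be the projection, and put $T=\{(g,x):gx\in\Omega\}$.

Let $\mathcal C^p$ be the sheaf on $G\times X$ of smooth $p$-forms in $g$, with parameter $x$, that are solutions in $x$ and vanish outside $B\times X$. With the de Rham differential in $g$, the complex $\mathcal C^\bullet$ resolves the sheaf $\mathcal F$ obtained by extending $a^{-1}\mathcal M$ by zero from $B^\circ\times X$. Inside $B$ this is the Poincaré lemma. At $\partial B$, integration in the normal direction gives a contracting homotopy.

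The substitution $(g,x)\mapsto(g,gx)$ identifies each sheaf $\mathcal C^p|_T$ with $\mathcal C^p|_{G\times\Omega}$. Completed tensor product with a nuclear Fréchet space preserves exact sequences of Fréchet spaces. Applied locally, this shows that $C^\bullet$ with parameters is a fine resolution of $\mathcal C^p$. Its global sections on $G\times\Omega$ are $\mathcal D_B^p\,\widehat\otimes\,C^\bullet(\Omega)$, where $\mathcal D_B^p$ is the space of smooth $p$-forms supported in $B$. Applied globally, the same fact gives $H^q(T,\mathcal C^p)=0$ for $q>\nu$. Consequently
$$H^{e+q}(T,\mathcal F)=0\qquad(q>\nu).\tag{5}$$
If $\nu=0$, then $\Gamma(T,\mathcal C^e)\to H^e(T,\mathcal F)$ is onto.

We now compute these groups topologically. Since $B$ has smooth boundary, $\mathcal F=R\Gamma_{B\times X}(a^{-1}\mathcal M)$. Also $a^!=a^{-1}[e]$. Verdier duality [KS, Ch. III] gives
$$R\Gamma(T,\mathcal F)[e]=R\operatorname{Hom}\big(Ra_!\mathbb C_{T\cap(B\times X)},\mathcal M\big).$$
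Over $x\in\Omega_\varepsilon$, the fiber of $T\cap(B\times X)$ is $B$. Over any other point it is the complement in $B$ of a nonempty contractible compact set, by Lemma 7(c), so its compactly supported cohomology vanishes. Hence $Ra_!\mathbb C_{T\cap(B\times X)}=\mathbb C_{\Omega_\varepsilon}$.

It follows that $H^{e+q}(T,\mathcal F)\cong H^q(\Omega_\varepsilon)$, by restriction to $a^{-1}\Omega_\varepsilon$ and integration over $B$. Together with (5) and the surjectivity above, this proves both assertions. ∎

**Proof of Theorem 1(i),(ii).** Part (i) is in Lemma 5.

Assume $(P_\nu)$. By the openness noted after Lemma 3, the bound on nonpositive eigenvalues holds on a neighborhood of $\Sigma$. Apply Lemma 7(b), using $S\ge0$ on that neighborhood and $S>0$ on its complement. It shows that every Levi form of $\Omega_\varepsilon$ has at most $\nu$ nonpositive eigenvalues, for all small $\varepsilon$.

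By Lemma 7(a) and Proposition 4, $H^q(\Omega)$ is finite-dimensional for $q>\nu$. So if $\operatorname{cd}\Omega>\nu$, Lemma 5 gives $\operatorname{cd}\Omega=\pi+b-N$. The bound on $b$ follows from Lemma 6 applied to $\Omega_\varepsilon$, which is diffeomorphic to $\Omega$. ∎

## 6. Nonvanishing and singular solutions

We use Gaussian test forms, in the tradition of [Hö, AFN].

**Lemma 9.** Let $Q$ be a real quadratic form on a real vector space. Suppose $Q''(v,\bar v)$ is positive definite on a complex subspace $U$ of the complexification. Then there is a complex quadratic form $\Phi_2$, annihilated by differentiation along $U$, such that $Q-\operatorname{Re}\Phi_2$ is positive definite.

*Proof.* Choose linear coordinates $(z,t,s)$, with $t$ and $s$ real, such that $U=\langle\partial_{\bar z},\partial_t\rangle$. On $s=0$, complete the square in $t$. What remains is $\operatorname{Re}p(z)$, with $p$ holomorphic, plus a positive definite Hermitian form in $z$. Take $\Phi_2=p(z)-C|s|^2$ with $C$ large. ∎

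Let $p=(x_0,y_0)\in\partial\Omega\times Y$ be characteristic. Use the adapted chart $u=(z,t)$ of Section 3, centered at $p$. Let $h(z)$ be the complex linear function with $d\operatorname{Re}h=d\rho$ at $p$. Put $\mathcal V'=\mathcal V_p\cap\ker d\rho$, and fix $v_0\in\mathcal V_p\setminus\mathcal V'$.

Suppose $\mathcal L_\rho$ is positive definite on a subspace $U_+\subset\mathcal V'$ of codimension $q$. For large $C$, the form $\mathcal L_{\rho+C\rho^2}$ is positive definite on $U_+\oplus\mathbb Cv_0$. Lemma 9 gives a polynomial $\Phi=h+\Phi_2$, annihilated by this space, with
$$\operatorname{Re}\Phi\le\rho+C\rho^2-\kappa|u|^2\tag{6}$$
near $p$, for some $\kappa>0$.

Let $\omega_+\in\Lambda^q\mathcal V^*$ be the constant form obtained as the product of a basis of the annihilator of $U_+\oplus\mathbb Cv_0$. Then $D\Phi\wedge\omega_+=0$. Take a nonvanishing local holomorphic section $\sigma$ of $E$, and a cutoff $\theta$ with small support that equals $1$ near $p$. Set
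$$f_\lambda=\theta e^{\lambda\Phi}\,\omega_+\otimes\sigma.$$
By (6), for each small $\delta>0$ there is a neighborhood $\Omega^+$ of $\overline\Omega$ such that, in every $C^j$ norm on $\Omega^+\times Y$,
$$f_\lambda=O(e^{\delta\lambda}),\qquad Df_\lambda=O(e^{-2\delta\lambda})\qquad(\lambda\to\infty).\tag{7}$$

**Proof of Theorem 1(iii).** We may assume $\nu\ge1$. Suppose first that the Levi form is nondegenerate. By regularity and Lemma 3, $\mathcal V'=U_+\oplus U_-$, where $\pm\mathcal L_\rho$ is positive definite on $U_\pm$ and $q=\dim U_-=d+\nu$.

Apply the construction above to $-\rho$ and $U_-$ as well, obtaining $\Psi=-h+\Psi_2$ and $\omega_-$. Take a local holomorphic section $\sigma^*$ of $E^*$ with $\sigma^*(\sigma)=1$. Writing $dz$ for the product of all the $dz_j$, define
$$I_\lambda(f)=\int_{\partial\Omega\times Y}\theta e^{\lambda\Psi}\,\sigma^*(f)\wedge\omega_-\wedge dz.$$
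The factor $dz$ makes the integrand an ordinary differential form and turns $D$ into $d$. For small $\delta$, the analogue of (6) for $\Psi$ and Stokes' theorem give
$$|I_\lambda(f)|\le C\sup|f|,\qquad|I_\lambda(Df')|\le Ce^{-2\delta\lambda}\sup|f'|.\tag{8}$$
The suprema are taken over $Z=\operatorname{supp}\theta\cap(\partial\Omega\times Y)$.

On the other hand, $\omega_+\wedge\omega_-\wedge D\rho\ne0$ at $p$, and $\operatorname{Re}(\Phi+\Psi)\le-\kappa|u|^2$ on $Z$. After rescaling by $\lambda^{-1/2}$, dominated convergence gives a nonzero Gaussian integral. Thus $|I_\lambda(f_\lambda)|$ is bounded below by a negative power of $\lambda$.

Suppose $\operatorname{cd}\Omega<\nu$. Translate $\Omega$ slightly along the outer normal at $x_0$, to get $\Omega'\subset\Omega^+$ with $Z\subset\Omega'\times Y$. The complex $\mathcal A^\bullet(\Omega')$ is exact in degrees $q$ and $q+1$. By (7) and two applications of the open mapping theorem, we can write
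$$f_\lambda=v_\lambda+Du_\lambda,\qquad\sup_Z|v_\lambda|=O(e^{-2\delta\lambda}),\qquad\sup_Z|u_\lambda|=O(e^{\delta\lambda}).$$
Then (8) gives $I_\lambda(f_\lambda)=O(e^{-\delta\lambda})$, a contradiction.

Now let the form be arbitrary and $x\notin\Sigma$. By Lemma 7(b), the corresponding Levi form of $g\Omega_\varepsilon$ at $x$ is obtained by adding a small positive definite form. It is therefore nondegenerate, with exactly $\nu$ negative eigenvalues. By the first case and Lemma 8,
$$\nu\le\operatorname{cd}(g\Omega_\varepsilon)=\operatorname{cd}\Omega_\varepsilon\le\operatorname{cd}\Omega.\qquad∎$$

**Proof of Theorem 1(iv).** Let $U$ be a ball centered at $x_0\in\partial\Omega$. By Baire's theorem, $F\mapsto\sup_{U\cap\Omega}|F|$ is either a continuous seminorm on $\mathcal M(\Omega)$ or infinite on a residual set. It suffices to exclude the first alternative, and then use countably many balls.

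Suppose first that all Levi forms are positive definite. By hypothesis there is a characteristic point over $x_0$. By Lemma 3 we can construct $f_\lambda$ there with $q=d$. Since $\mathcal L_{\rho+C\rho^2}$ vanishes on $T^{0,1}Y$, the space $U_+\oplus\mathbb Cv_0$ is complementary to $T^{0,1}Y$. So $\omega_+$ restricts to a nonzero $(0,d)$-form on $Y$. As $L$ is globally generated, Gaussian integration shows that $\big|\int_{\{x_0\}\times Y}f_\lambda\big|$ is at least a positive constant times $\lambda^{-d}$.

By (ii), $H^1(\{\rho<s\})=0$ for small $s>0$. By (7) we can solve $Dv_\lambda=Df_\lambda$ over this larger domain, with $v_\lambda$ exponentially small in any prescribed $C^j$ norm on $\overline\Omega\times Y$. Then
$$F_\lambda=\int_Y(f_\lambda-v_\lambda)$$
is a solution near $\overline\Omega$. By (6), it is exponentially small in any prescribed seminorm of $\mathcal M(\Omega)$. But $|F_\lambda(x_0)|$ decays at most polynomially. This excludes the first alternative.

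Under $(P_0)$, all Levi forms of $\Omega_\varepsilon$ are positive definite, and $\operatorname{cd}\Omega=0$. Let $U'$ be the ball concentric with $U$ of half the radius. Take $\varepsilon$ so small that $B_\varepsilon U'\subset U$ and $U'$ meets $\partial\Omega_\varepsilon$. If the first alternative held, (4) would make every solution on $\Omega_\varepsilon$ bounded on $U'\cap\Omega_\varepsilon$. This contradicts the case already proved. ∎

## 7. Proofs of Theorems A and B

### The Dirac system

Let $Y$ be as in the introduction, and $m=\lceil n/2\rceil$. Put
$$K_R=R^k,\qquad W_R=(R^\perp)^k,\qquad L_R^*=\{s\in\mathbb S:Rs=0\},\qquad G_0=GL(k,\mathbb R)\times\mathrm{Spin}(n).$$
Then $\dim R^\perp=m$ and $d=\binom m2$. By the Cauchy formula, $\mathrm{Sym}\,K^*\otimes L$ is a sum of bundles $S_\lambda R^*\otimes L$, where $S_\lambda$ is a Schur functor. Their weights are dominant, so they have no higher cohomology by Bott's theorem [Bo]. Also $M_0=\mathbb S^*$.

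The image of the differential of $K\to X_{\mathbb C}^*$ is $R^k+\mathfrak{so}(n,\mathbb C)\zeta$. Hence
$$\mathcal N(R,\zeta)=\Big\{w\in(R^\perp)^k:\sum\zeta_i\wedge w_i=0\Big\},$$
in agreement with (1). The covectors with open $G_0$-orbit are those of maximal rank, so the two definitions of $\Sigma$ also agree.

Put $p=\min(k,m)$. The map $w\mapsto\sum\zeta_i\wedge w_i$ has image $\operatorname{span}(\zeta)\wedge R^\perp$, of dimension at most $pm-\binom{p+1}2$. Therefore
$$c\ge km-pm+\binom{p+1}2=pk-\binom p2.\tag{9}$$

The following computation is of the kind made in [S1, SaW]. We include it to cover all $n$ and $k$.

**Lemma 10.** $M$ is generated in degree zero, its relations are the Dirac equations, and $\pi\le c$.

*Proof.* If $n=2m-1$, intersection with $\mathbb C^n$ identifies one family of maximal isotropic subspaces $\tilde R\subset\mathbb C^{2m}$ with $Y$. Projection identifies $\tilde R$ with $R^\perp$, and the spinor line bundles agree. So in both parities we can evaluate (2) on the spinor variety of type $D_m$, with $W\cong\tilde R^k$.

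The bundle $\Lambda^\bullet W\otimes L$ is the sum of the bundles $S_{\beta'}\mathbb C^k\otimes S_\beta\tilde R\otimes L$. Here $\beta$ runs over partitions with at most $m$ parts and $\beta_1\le k$, and $\beta'$ is the transpose. Put $a_j=j-\frac12-\beta_j$ for $1\le j\le m$. By Bott's theorem, the cohomology vanishes unless the $|a_j|$ are distinct. In that case it lies in degree
$$h=\#\{j<j':a_j+a_{j'}<0\},$$
and contributes to $\operatorname{Tor}_i$ with $i=|\beta|-h$.

*Generators and relations.* Let $r$ be the number of negative $a_j$. For $j\le r$, at most $\beta_j-j$ of the absolute values are smaller than $|a_j|$. Hence
$$i\ge\binom{r+1}2+\sum_{j>r}\beta_j.$$
So $i=0$ forces $\beta=0$, and $i=1$ forces $\beta=(\beta_1)$. If $\beta=(\beta_1)$ with $\beta_1\ge2$, the absolute value $\frac12$ is missing, and then $i\ge2$. Thus only $\beta=(1)$ contributes to $\operatorname{Tor}_1$. It contributes $\mathbb C^k$ tensored with a half-spin representation of $\mathrm{Spin}(2m)$.

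Consequently $M$ is generated by $\mathbb S^*$, with exactly $k\dim\mathbb S$ minimal relations, all linear. The Dirac equations $\zeta_i\cdot s=0$ provide that many independent linear relations.

*Length.* Arrange the $|a_j|$ as $y_1<\dots<y_m$, so that $y_l\ge l-\frac12$. Let $I$ index those that come from negative entries. Then $h=\sum_{l\in I}(l-1)$, and
$$i=\sum_{l\in I}\big(y_l+\tfrac12\big)-\sum_{l\notin I}\big(y_l-l+\tfrac12\big).$$
The first sum consists of at most $p$ distinct integers in $[1,k]$, and the second is nonnegative. So $i\le pk-\binom p2\le c$ by (9). ∎

Theorem A(a) now follows from Theorem 1(ii),(iv). To check the last hypothesis of (iv) for even $n$, note that $\operatorname{Re}:R\to\mathbb R^n$ is onto. For odd $n>k$, apply this inside a hyperplane containing the $k$ components of the covector.

For (b) and (c), assume that $n$ is even or $n<2k$. Call $\zeta\in R^k$ *generic* if its rank is $\min(k,\dim R)$. We need two facts.

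*Fact 1. For generic $\zeta$, the Levi form is regular in some twistor system with the same $M$ and $G_0$.*

Viewed as a vector, $\zeta$ lies in $\mathcal N(R,\zeta)$, and $(\operatorname{Re}\zeta)\cdot\zeta=|\zeta|^2/2$. So $\dim\mathcal T=\dim\mathcal N-1$. If $k\ge\dim R$, then $\dim\mathcal N=km-\binom m2$, which is regularity.

Otherwise $n$ is even and $k<m$. Use instead the variety $Y'$ of isotropic $k$-planes $U$, with $K'=U^k$ and $(L')^*=\{s\in\mathbb S:Us=0\}$. By Bott's theorem, $S_\lambda U^*\otimes L'$ has no higher cohomology. For $\lambda$ with at most $k$ parts, its sections form the same irreducible representation as those of $S_\lambda R^*\otimes L$. So the resulting module $M'$ has the same Hilbert function as $M$.

The Dirac relations hold in $M'$, which gives a map $M\to M'$. It is injective, since every $\zeta\in R^k$ lies in $U^k$ for some $U\subset R$. Hence $M'\cong M$.

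For $U=\operatorname{span}\zeta$, Cartan's lemma shows that in both systems $\mathcal N$ consists of the vectors $w_i=\sum_j s_{ij}\zeta_j$ with $(s_{ij})$ symmetric. Its dimension is $\binom{k+1}2=\operatorname{rk}W'-\dim Y'$. This proves Fact 1.

*Fact 2. Every pair $(\zeta,w)$ with $\zeta\ne0$ and $w\in\mathcal T(R,\zeta)$ is a limit of such pairs with $\zeta$ generic.*

The equation $\sum\zeta_i\wedge w_i=0$ is invariant under dual actions of $GL(k,\mathbb C)$ on $\zeta$ and $w$. So assume that $\zeta_1,\dots,\zeta_r$ are independent and the other $\zeta_i$ vanish. The vectors $w_i\in R^\perp$ with $i>r$ are then unconstrained.

Put $k'=k$ if $n$ is even and $k'=k-1$ if $n$ is odd. After a further change of basis, $w_i\in R$ for $r<i\le k'$. Perturb these vectors into general position in $R$, and set $\zeta_i=tw_i$ for the same indices, with $t\neq0$ small. The new $\zeta$ is generic, because $k-1\ge\dim R$ in the odd case.

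Finally return to the original basis, and add a small multiple of $\zeta$ to $w$ to restore $(\operatorname{Re}\zeta)\cdot w=0$. This proves Fact 2.

**Proof of Theorem A(b).** Suppose a Levi form at $x\notin\Sigma$ is negative on $w$. Approximate $(\zeta,w)$ by $(\zeta',w')$ as in Fact 2. Since the orbit of $d\rho(x)$ is open, an element of $G_0$ near the identity takes $\operatorname{Re}\zeta'$ to $d\rho(x)$. Applying it to $(R,\zeta',w')$ gives a Levi form at $x$ with generic $\zeta$ and a negative eigenvalue. By Fact 1 and Theorem 1(iii), $\operatorname{cd}\Omega\ge1$. ∎

**Proof of Theorem A(c).** Strict pseudoconvexity is $C^2$-open, so one direction follows from (a).

Conversely, suppose $\rho''(w,\bar w)\le0$ at $x$ for some nonzero $w\in\mathcal T(R,\zeta)$. Take $(\zeta',w')$ as in Fact 2. Make a small smooth perturbation of $\rho$ that vanishes at $x$, changes $d\rho(x)$ to $\operatorname{Re}\zeta'$, and changes the Hessian there to $\rho''-t\,\mathrm{Id}$. For suitable small $t$, the Levi form on $\mathcal T(R,\zeta')$ is nondegenerate and negative on $w'$. The perturbation can be made arbitrarily small. By Fact 1 and Theorem 1(iii), the complex is not exact on the perturbed domain. ∎

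### The Cauchy–Fueter systems

**Proof of Theorem B.** Let $Y=\mathbb P^1$ be the sphere of complex structures $J$ on $\mathbb H^k$. Put $W_J=T_J^{0,1}$, $L=\mathcal O(\ell)$ and $G_0=GL(k,\mathbb H)$. Then $W\cong\mathcal O(-1)^{2k}$ and
$$M=\bigoplus_j\mathrm{Sym}^j\mathbb C^{2k}\otimes\mathrm{Sym}^{j+\ell}\mathbb C^2.$$
The associated complex is the $\ell$-Cauchy–Fueter complex; this is its twistor construction [B, W1]. By (2), its $i$th term has fiber
$$\Lambda^i\mathbb C^{2k}\otimes\mathrm{Sym}^{\ell-i}\mathbb C^2\quad(i\le\ell),\qquad\Lambda^{i+1}\mathbb C^{2k}\otimes\mathrm{Sym}^{i-\ell-1}\mathbb C^2\quad(i>\ell).$$
So $\pi=2k-1$ for $\ell<2k$, and $\pi=2k$ for $\ell\ge2k$.

Put $\xi=\operatorname{Re}\zeta\ne0$. The space $\mathcal N$ consists of the $w\in W_J$ with $\zeta(Iw)=0$ for all imaginary quaternions $I\perp J$. For these $I$ we have $\zeta(Iw)=2\xi(Iw)$. Hence $\mathcal T$ is the $(0,1)$-part of the largest quaternionic subspace of $\ker\xi$. It follows that $c=2k-1$ and every Levi form is regular. Moreover $\Sigma=\varnothing$, because $G_0$ is transitive on nonzero covectors.

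Theorem 1(i)–(iii) now gives
$$\operatorname{cd}\Omega=\max\{\nu(\Omega),\,\pi+b-4k\},\qquad b\le2k+1+\nu(\Omega).$$
These formulas and Theorem 1(iv) imply all the assertions. ∎

## 8. Failure of the Levi problem

We prove Theorem C. Write $x=x_1$, $y=x_2$ and $x'=(x_3,\dots,x_k)$.

### The domain

Let $\mathcal P$ be the set of real quadratic forms on $\mathbb R^n$ that are strictly plurisubharmonic for some $J\in Y$. It is open and star-shaped about $|y|^2$. In any orthonormal coordinates it contains
$$-2y_1^2+y_2^2+3(y_3^2+\dots+y_n^2).$$
To see this, take $Je_1=\pm e_3$ and $Je_2=e_4$, choosing the sign to obtain the required orientation.

So for every 2-plane, some element of $\mathcal P$ has negative trace on it. By compactness, finitely many elements suffice for all planes. Choose a smooth path $Q_s$ in $\mathcal P$ through these elements, with $Q_s=|y|^2$ for large $|s|$. Put
$$\varphi(y)=Q_{\delta\log|y|}(y).$$
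This function equals $|y|^2$ near $0$ and near infinity. Its Hessian differs from that of the corresponding $Q_s$ by $O(\delta)$, uniformly. Fix $\delta>0$ so small that, near each point, $\varphi$ is strictly plurisubharmonic for some $J\in Y$.

By construction, there are $R_0\ge1$ and $\eta>0$ with the following property:

(∗) Every 2-plane through $0$ contains a circle centered at $0$, of radius at most $R_0$, on which the mean of $\varphi$ is at most $-5\eta$.

For small $\varepsilon>0$ define
$$\rho=|x|^2+\varepsilon\varphi(y)+|x'|^2-1.$$
Then $\Omega=\{\rho<0\}$ is bounded, connected and smooth. Near each point, $\rho$ is strictly plurisubharmonic for some $J$, acting diagonally on $X$.

At a boundary point, take a regularized maximum of $\rho$ and the defining function of a small ball centered there. This gives a smoothly bounded domain that agrees with $\Omega$ near the point and is strictly pseudoconvex, in the classical sense, for a single $J$. It carries a $J$-holomorphic function unbounded near every boundary point. The product of that function with the pure spinor of $J$ is monogenic. This proves (a).

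### Estimates for harmonic polynomials

Let $\mathcal Z=\{(a+ib)/2:a,b\in\mathbb R^n\text{ orthonormal}\}$. Let $h_j$ be the dimension of the space of harmonic homogeneous polynomials of degree $j$; it grows polynomially in $j$. For such a polynomial $p$, let $\|p\|$ and $\|p\|_2$ be its supremum and normalized $L^2$ norms on the unit sphere. Recall that $\|p\|\le h_j^{1/2}\|p\|_2$. We claim that
$$|p(x)|\le(\sqrt2\,|x|)^j\|p\|\quad(x\in\mathbb C^n),\qquad\|p\|\le h_j\max_{\mathcal Z}|p|.\tag{10}$$

For the first inequality, write $x=z\zeta+z'\bar\zeta$ with $\zeta\in\mathcal Z$, so that $2|x|^2=|z|^2+|z'|^2$. Then $p(x)=\sum c_sz^{j-s}z'^s$, with $\sum|c_s|^2\le\|p\|^2$ by Parseval's identity. Apply Cauchy–Schwarz.

For the second, Schur orthogonality shows that the mean of $|p|^2$ over $\mathcal Z$ is $\|\mathrm{ev}_\zeta\|^2\|p\|_2^2/h_j$. Testing evaluation on $(2\bar\zeta\cdot x)^j$ gives $\|\mathrm{ev}_\zeta\|\ge1$, and the inequality follows.

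If $v$ is Hermitian-orthogonal to $\zeta\in\mathcal Z$, then (10) gives $|p(\zeta+v)|\le e^{j|v|^2}\|p\|$. Let $v_1,\dots,v_l$ be such vectors, of norm at most one. Cauchy's inequality on the polydisc of radius $(lj)^{-1/2}$ gives
$$|\partial_{v_1}\cdots\partial_{v_l}p(\zeta)|\le\big(e\sqrt{lj}\big)^l\|p\|.\tag{11}$$

### The extension

Let $g$ be a scalar component of a monogenic function on $\Omega$. The Clifford relations give
$$\Delta_xg=\Delta_yg=\partial_x\cdot\partial_y\,g=0.$$
The $x$-slices of $\Omega$ are balls centered at $0$. So $g=\sum_jg_j$ on $\Omega$, where $g_j$ is a harmonic homogeneous polynomial of degree $j$ in $x$. Each $g_j$ satisfies the same three equations.

Fix $\tau>0$ such that $\varphi$ oscillates by at most $\eta$ on each ball of radius $2\tau$ centered in $\{|y|\le R_0\}$. Let $\zeta\in\mathcal Z$, $|y_0|\le\tau$ and $|x'|^2\le\varepsilon\eta$. For $w\in\mathbb C$ with $|w|\le R_0$, put
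$$y(w)=w\zeta+\bar w\bar\zeta,\qquad F(w)=g_j(\zeta,y_0+y(w),x'),\qquad m_j(w)=\sup_{|y-y(w)|\le2\tau}\|g_j(\cdot,y,x')\|.$$
Below, $C$ may depend on $g$ and $\varepsilon$, but not on $j,\zeta,y_0,x',w$.

For $y$ as in this supremum, the ball $|x|^2\le1-\varepsilon(\varphi(y(w))+3\eta)$ lies in the compact set $\{\rho\le-\varepsilon\eta\}$. Hence, if $\varepsilon$ is small,
$$m_j(w)\le C\exp\Big(\frac{j\varepsilon}2\big(\varphi(y(w))+4\eta\big)\Big).\tag{12}$$

We now replace $F$ by an almost holomorphic function with the same value at $0$. Choose orthonormal coordinates with $\zeta=(e_1+ie_2)/2$. The equation $\partial_x\cdot\partial_y\,g_j=0$ becomes
$$(\zeta\cdot\partial_x)(\bar\zeta\cdot\partial_y)g_j=Tg_j,\qquad T=-(\bar\zeta\cdot\partial_x)(\zeta\cdot\partial_y)-\frac12\sum_{a\ge3}(e_a\cdot\partial_x)(e_a\cdot\partial_y).$$
Iterating and using homogeneity, we get
$$\partial_{\bar w}^lF=\frac{(j-l)!}{j!}\,(T^lg_j)(\zeta,y_0+y(w),x').$$
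Every $x$-derivative in $T$ is in a direction Hermitian-orthogonal to $\zeta$. Apply (11) in $x$, and the interior estimates for harmonic functions on a ball of radius $\tau$ in $y$. For $1\le l\le j/2$ we obtain
$$\frac{|\partial_{\bar w}^lF(w)|}{l!}\le\big(C_0\sqrt{l/j}\big)^l\,m_j(w),$$
where $C_0$ depends only on $n$ and $\tau$.

Fix $\alpha\in(0,\frac12)$ with $C_0R_0\sqrt\alpha\le\frac12$. This choice is independent of $\varepsilon$ and $g$. For large $j$, put $r=\lfloor\alpha j\rfloor$ and
$$\tilde F=\sum_{l<r}\frac{(-\bar w)^l}{l!}\,\partial_{\bar w}^lF.$$
The $\bar w$-derivative of this sum telescopes. Therefore
$$\tilde F(0)=F(0),\qquad|\tilde F|\le2m_j,\qquad|\partial_{\bar w}\tilde F|\le r2^{-r}m_j.$$

Let $u$ be the Cauchy transform of $\partial_{\bar w}\tilde F$ on the disc $|w|\le R_0$. Take $\varepsilon$ so small that $\varepsilon$ times the oscillation of $\varphi$ on $\{|y|\le R_0\}$ is less than $\alpha\log2$. Then $\sup|u|$ is at most a constant times the minimum over $w$ of the right side of (12).

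So the holomorphic function $\tilde F-u$ satisfies a bound of the form (12). Apply the sub-mean-value inequality to $\log|\tilde F-u|$ on the circle given by (∗). Together with the bound on $u$, this yields $|F(0)|\le Ce^{-j\varepsilon\eta/2}$.

This estimate is uniform in $\zeta\in\mathcal Z$. By (10),
$$\|g_j(\cdot,y_0,x')\|\le C\,h_j\,e^{-j\varepsilon\eta/2}.$$
Hence the homogeneous expansion of every monogenic function on $\Omega$ converges locally uniformly on
$$U=\{|x|<e^{\varepsilon\eta/2},\ |y|<\tau,\ |x'|^2<\varepsilon\eta\}.$$
Its terms are monogenic, so its sum is monogenic, and the sum agrees with the original function on $U\cap\Omega$. Finally, $U$ contains the boundary points with $|x|=1$, $y=0$, $x'=0$. Thus every monogenic function extends to the strictly larger domain $\Omega\cup U$. ∎
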